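# Integral RO(G)-graded cohomology of the classifying spaces B_G O(n)

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let G be a finite group. Write A for the Burnside Mackey functor and $\underline{\mathbb Z}$ for the constant one.

Shulman [Sh, Theorem 5.1] identifies the RO(C_p)-graded cohomology of $B_{C_p}O(2)$ with the conjugation invariants in that of $B_{C_p}SO(2)$. Her coefficients are $A\otimes\mathbb F_q$, with p and q distinct odd primes, so both 2 and |G| are invertible. We compute the cohomology ring of $B_GO(n)$ **integrally and for every n ≥ 2**. We do so for exactly those groups of odd order for which the answer is free away from 2.

### Previous results

* For $B_GU(1)$, Lewis [L] computed the ring for $G=C_p$ with coefficients A. Costenoble [C] extended this to a larger grading.
* Ferland–Lewis [FL], for $C_p$, and Basu–Ghosh [BG], for square-free orders, obtained additive freeness results for complex projective spaces and Grassmannians.
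* Chonoles [Ch] treated $B_GSp(1)$ additively for cyclic groups of prime or odd square-free order, and multiplicatively for $C_2$.
* With coefficients $\underline{\mathbb Z}$, Basu–Dey–Karmakar [BDK] split $B_GU(1)$ and $B_GSp(1)$ for all cyclic groups. They give explicit relations mod p for prime-power orders.
* In higher rank, rings have been computed for $G=C_2$. Dugger [D] treated O(n) mod 2, Georgakopoulos [G] treated the classical groups rationally, and Costenoble–Hudson [CH] treated U(2) with coefficients A.

I know of no earlier integral computation for $B_GO(n)$, n ≥ 2, with G nontrivial of odd order.

### Notation

Call (G,R) **admissible** if either

* G is cyclic and $R=\underline{\mathbb Z}$, or
* G is cyclic of square-free order and R = A.

Except in Theorem 5 and its proof, (G,R) is admissible. Put $\mathbb M=H_G^\star(\mathrm{pt};R)$. Let 𝒮 be the set of all subgroups if R = A, and {e} if $R=\underline{\mathbb Z}$.

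Embed G in the circle 𝕋, let χ be the standard character, and put $\omega_N=\chi+\chi^2+\dots+\chi^N$. Complex representations carry their complex orientations.

Let Γ be O(2m), O(2m+1), Sp(m) or U(m), with m ≥ 1. **In the orthogonal cases |G| is odd.** Let $\Gamma_1$ be O(2), O(2), Sp(1) or U(1) respectively. Put $V_0=0$ and, for N ≥ 1,
$$V_N=\omega_N\ \text{ if }\Gamma_1=U(1),\qquad V_N=\chi^N+\omega_{2N-1}\ \text{ otherwise.}$$
For $\lambda=(\lambda_1\ge\dots\ge\lambda_m\ge0)$ put $V_\lambda=\sum_iV_{\lambda_i}$.

When |G| is odd, the idempotents of the Burnside ring split HR/2 as $\bigvee_{K\in\mathcal S}E_K$. The geometric fixed points of $E_K$ are $H\mathbb F_2$ at K and zero at all other subgroups.

### Results

**Theorem 1.** There is an equivalence of HR-modules
$$HR\wedge B_G\Gamma_+\simeq\bigvee_\lambda\Sigma^{V_\lambda}HR\ \vee\ T,\qquad T=\bigvee_{K\in\mathcal S}\bigvee_d(\Sigma^dE_K)^{\vee t(K,d)}.$$
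Here T = 0 for U(m) and Sp(m). For O(n), put $h=|K|$ and $F_k(\theta)=\prod_{i=1}^k(1-\theta^i)^{-1}$. Then
$$\sum_dt(K,d)\theta^d=\frac1{1+\theta}\sum_{n_0+2n_1+\dots+2n_{(h-1)/2}=n}\big(F_{n_0}(\theta)-F_{\lfloor n_0/2\rfloor}(\theta^4)\big)\prod_{j\ge1}F_{n_j}(\theta^2).$$

This determines the Mackey functor valued homology and cohomology with coefficients in any R-module. For R = A, that means any Mackey functor.

In the orthogonal cases, let 𝒯 be the ideal of 2-primary torsion in $H_G^\star(X;R)$. In the other cases put 𝒯 = 0. Write
$$\bar H_G^\star(X)=H_G^\star(X;R)/\mathcal T,\qquad \mathcal P=\bar H_G^\star(B_G\Gamma_1).$$

**Theorem 2.**

(a) Whitney sum induces an isomorphism of 𝕄-algebras $\bar H_G^\star(B_G\Gamma)\cong(\mathcal P^{\otimes_{\mathbb M}m})^{\Sigma_m}$.

(b) For n = 2m or 2m+1, restriction to the maximal torus gives
$$\bar H_G^\star(B_GO(n))\cong H_G^\star(B_G\mathbb T^m;R)^{\{\pm1\}\wr\Sigma_m}.$$

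(c) For $X=B_GO(n)$, the ring $H_G^\star(X;R)$ is canonically the direct sum of a subalgebra isomorphic to $\bar H_G^\star(X)$ and the ideal 𝒯. The multiplicative fixed-point maps $\varphi_K$ of §2 give
$$\mathcal T^\alpha\cong\bigoplus_{K\in\mathcal S}\operatorname{Tors}H^{|\alpha^K|}(X^K;\mathbb Z),$$
and so determine every product with an element of 𝒯.

The next two theorems make 𝒫 explicit. For the first, let $G=C_p$ with p = 2s+1, let R = A, and put $\rho=\omega_p$. We use these elements of 𝕄:

* the Euler class $a\in\mathbb M^\chi$;
* the class $u\in\mathbb M^{p\chi-\rho}\cong\mathbb Z$ of underlying degree 1;
* for 1 ≤ j ≤ s, the classes $\mu_j$ and $\nu_j$ of the coordinatewise power maps $S^{2j\chi}\to S^{V_j}$ and $S^{(2j-1)\chi}\to S^{\omega_{2j-1}}$.

**Theorem 3.** The ring $\mathcal P=\bar H^\star_{C_p}(B_{C_p}O(2))$ contains classes y, w, v of degrees 2χ, ρ+χ, 2ρ satisfying
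$$w^2=yv,\qquad yg=uw,\qquad wg=uv,\qquad\text{where } g=\prod_{r=1}^s(y-r^2a^2).\tag{1}$$
For 1 ≤ j ≤ s there are unique $y_j,w_j\in\mathcal P$ with
$$j\,(2j-1)!\;y_j=\mu_j\prod_{i=0}^{j-1}(y-i^2a^2),\qquad (2j-1)!\;w_j=\nu_j\,w\prod_{i=1}^{j-1}(y-i^2a^2).\tag{2}$$
The classes $v^k,\ y_jv^k,\ w_jv^k$ (k ≥ 0) form an 𝕄-basis. The ring 𝒫 embeds in $\mathcal P[1/(p-2)!]$, and the latter is $\mathbb M[1/(p-2)!][y,w,v]$ modulo the relations (1).

For the second, put $f_N=\prod_{i=0}^{N-1}(x^2-i^2t^2)$. Define integers $\gamma_{ij}^k$ by $f_if_j=\sum_{k\le i+j}\gamma_{ij}^k\,t^{2(i+j-k)}f_k$.

**Theorem 4.** Let $R=\underline{\mathbb Z}$ and $\Gamma_1=O(2)$ or Sp(1). Then 𝒫 has a basis $P_N\in\mathcal P^{V_N}$ with $P_iP_j=\sum_{k\le i+j}c_{ij}^kP_k$. Here $c_{ij}^k$ is the restriction to G of the unique class in $H_{\mathbb T}^{V_i+V_j-V_k}(\mathrm{pt};\underline{\mathbb Z})$ whose image in $H^*(B\mathbb T)=\mathbb Z[t]$ is $\gamma_{ij}^kt^{2(i+j-k)}$.

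Finally, admissibility is necessary.

**Theorem 5.** Let G be any group of odd order, let R be A or $\underline{\mathbb Z}$, and let n ≥ 2. Then $HR[\frac12]\wedge B_GO(n)_+$ is a wedge of modules $(G_+\wedge_KS^\alpha)\wedge HR[\frac12]$, with K ≤ G and α ∈ RO(K), if and only if (G,R) is admissible.

Failure of such splittings for R = A, when G contains $C_{p^2}$ or $C_p\times C_p$, had been expected; see the introduction of [BDK].

The additive unitary and symplectic statements overlap the work cited above. Their ring structure in every rank appears to be new. We do not treat O(n) for groups of even order. For R = A and composite |G|, we describe 𝒫 by a basis and as a ring of invariants, without closed structure constants.

**A correction to [Sh].** The identification with invariants in [Sh] is correct, but the generators listed in its Theorem 5.1 are not all invariant. By [Sh, §3.3], the fixed-point class of $D_{p-1}$ is supported on a single component, indexed by a nontrivial character. Conjugation moves that component. Theorem 3 supplies invariant generators.

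**Sources of ideas.** Testing a basis on fixed points is used for $C_2$ in [CH]. The classes $\zeta_N$ below are modelled on the classes ζ of [C]. Symmetric powers appear in [CGK] for complex-oriented theories and in [D]. The detection argument in §5 follows an idea of [L].

## 2. Tools

### Fixed-point functors

The geometric fixed points $\Phi^KHR$ form a connective commutative ring spectrum. Its $\pi_0$ is $k_K=R(G/K)/(\text{proper transfers})$. Thus $k_K=\mathbb Z$ for K ∈ 𝒮. For K ∉ 𝒮, it is $\mathbb F_p$ if K is a p-group and 0 otherwise.

For an HR-module M put
$$\varphi_KM=Hk_K\wedge_{\Phi^KHR}\Phi^KM.$$
This functor is symmetric monoidal. It sends $HR\wedge X_+$ to $Hk_K\wedge X^K_+$ and $\Sigma^\alpha HR$ to $\Sigma^{|\alpha^K|}Hk_K$. It therefore induces multiplicative maps $\varphi_K:H_G^\alpha(X;R)\to H^{|\alpha^K|}(X^K;k_K)$, and similar maps in homology.

**(W)** *A map of bounded-below HR-modules is an equivalence if every $\varphi_K$ of it is.*

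Indeed, let M be the cofibre. The lowest nonzero homotopy group of $\Phi^KM$ would survive in $\varphi_KM$. So all $\Phi^KM$ vanish, and M = 0.

### Fixed sets

Model $X=B_G\Gamma$ by the real, complex or quaternionic Grassmannian in a sum of infinitely many copies of each $\chi^j$ (or $\chi^j\otimes\mathbb H$), j ∈ ℤ. The action extends to the connected group 𝕋, so G acts trivially on the homology of each $X^K$.

The space X is a union of finite Grassmannians whose inclusions become arbitrarily highly connected on all fixed sets. So its (co)homology in each degree is that of a finite G-complex. In particular it is finitely generated and commutes with localization.

The space $X^K$ is the disjoint union, over conjugacy classes of homomorphisms K → Γ, of the classifying spaces of their centralizers [M]. Let h = |K|. Let I = ℤ/h in the unitary case, and I = (ℤ/h)/± otherwise. Isotypic decomposition gives
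$$X^K\simeq\coprod_{\sum_{r\in I}m_r=m}\ \prod_{r\in I}B\Gamma(r,m_r).\tag{3}$$
Here Γ(r,j) = U(j), except in the non-unitary cases when 2r = 0. There it is O(2j), O(2j+1) or Sp(j), according to the type of Γ.

For nonequivariant (co)homology, a bar denotes the integral group modulo torsion, tensored with any indicated coefficients. We use two classical facts; see [B] for the orthogonal groups.

* The ring $\bar H^*(B\Gamma(r,j))$ consists of the symmetric polynomials in the j Chern roots, or in their squares for O and Sp.
* All torsion in $H^*(BO(n);\mathbb Z)$ has order 2. The polynomial ring on the Pontryagin classes is a complement to it.

Let t(K,d) be the $\mathbb F_2$-dimension of $\operatorname{Tors}H_d(X^K;\mathbb Z)$. Each summand ℤ/2 contributes to mod 2 homology in degrees d and d+1. Comparing the mod 2 and rational Poincaré series of (3) gives the series in Theorem 1.

### Inverting |G|

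Suppose |G| is odd, and let Λ be ℤ[1/|G|] or $\mathbb F_2$. For finite G-complexes X, and hence for our spaces, the $\varphi_K$ give
$$H_G^\alpha(X;R\otimes\Lambda)\cong\bigoplus_{K\in\mathcal S}H^{|\alpha^K|}(X^K;\Lambda)^G.\tag{4}$$
To see this, note that G preserves orientations, so both sides are values of cohomology theories on $S^{-\alpha}\wedge X_+$. The theories agree on orbits. For R = A this holds because the mark homomorphism becomes an isomorphism after inverting |G|; for $\underline{\mathbb Z}$ it is immediate. Duality gives the same statement in homology.

In particular, all torsion in 𝕄 is killed by powers of |G|. Also $E_K$ represents the K-th summand of (4) for $\Lambda=\mathbb F_2$.

**Lemma 6.** Let $X=B_G\Gamma$, and let $W_i$ be complex representations with $|W_i^G|\to\infty$. Suppose we are given either

(a) classes $\beta_i\in H^G_{W_i}(X;R)$ whose images form a basis of $\bar H_*(X^K;k_K)$ for every K, or

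(b) classes $x_i\in H_G^{W_i}(X;R)$ whose images form a basis of $\bar H^*(X^K;k_K)$ for every K.

Then these classes are, respectively, the inclusions or the projections of the free summands in an equivalence
$$HR\wedge X_+\simeq\bigvee_i\Sigma^{W_i}HR\vee T.$$
The projections form an 𝕄-basis of $\bar H_G^\star(X)$, dual to the inclusions.

*Proof.* For U and Sp the equivalence follows at once from (W). So let Γ be orthogonal.

(a) For K ∈ 𝒮 choose a basis of $\operatorname{Tors}H_d(X^K)$. Inverting |G| does not change 2-primary torsion. So by (4), each basis element is $\varphi_K$ of an element of order 2 in $H_d^G(X;R)$. Extend that element to a map from $\Sigma^dHR/2$, and restrict to $\Sigma^dE_K$.

Together with the $\beta_i$, this defines a map $\bigvee\Sigma^{W_i}HR\vee T\to HR\wedge X_+$. For K ∈ 𝒮, it is an equivalence after $\varphi_K$ by construction. For K ∉ 𝒮, the number 2 is invertible in $k_K$. Then $\varphi_KT=0$ and $H_*(X^K;k_K)=\bar H_*(X^K;k_K)$, so the same holds. Apply (W).

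(b) Choose retractions $H_d(X^K)\to\operatorname{Tors}H_d(X^K)$. Their coordinates are induced by classes in $H^d(X^K;\mathbb F_2)$. By (4), these define maps $HR\wedge X_+\to\Sigma^dE_K$. Together with the $x_i$ they define a map to the product of all the summands. This product equals the wedge, since the connectivities tend to infinity. Apply (W) as before.

Finally, the cohomology of T is 2-primary torsion, while 𝕄 has none. So the cohomology of T is exactly 𝒯, which gives the last assertion. ∎

The next lemma is where the square-free hypothesis enters.

**Lemma 7.** Let Y be a G-spectrum. Suppose that for every K:

* $\Phi^KY$ is connective;
* $H_0(\Phi^KY)$ is free abelian with trivial G-action;
* $H_1(\Phi^KY)$ is finite.

Then $H_G^1(Y;R)=0$.

*Proof.* Fix K. Let $\mathcal F_K$ be the family of subgroups not containing K, and put $J^i=\tilde H_K^i(\tilde E\mathcal F_K;R)$. Then $J^i=0$ for i < 0, and there is an exact sequence
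$$0\to J^0\to R(G/K)\to\lim_{L\subsetneq K}R(G/L)\to J^1\to0.$$
So $J^0$ is free abelian with trivial G-action.

We claim that $J^1=0$. This is clear for $\underline{\mathbb Z}$. For A, the order |K| is square-free, so $A(K)=\bigotimes_{p\mid |K|}A(C_p)$. This ring has the basis $\kappa_d=\prod_{p\mid d}(p-[C_p])$, for d dividing |K|. The element $\kappa_d$ restricts in A(L) to $\kappa_d$ if d divides |L|, and to 0 otherwise. Hence the $\kappa_d$ with d ≠ |K| map to a basis of the limit. This proves the claim.

The K-cohomology of $Y\wedge\tilde E\mathcal F_K$ is the cohomology of $\Phi^KY$ with coefficients in the spectrum $F(\tilde E\mathcal F_K,HR)^K$. The Atiyah–Hirzebruch spectral sequence $H^i(\Phi^KY;J^j)$ shows that it vanishes in negative degrees and in degree 1. In degree 0 it is $Q=\operatorname{Hom}(H_0\Phi^KY,J^0)$.

The group Q is torsion-free with trivial action, so $H^1(G/K;Q)=0$. The skeletal spectral sequence of E(G/K) now gives
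$$H_G^1\big(Y\wedge\tilde E\mathcal F_K\wedge E(G/K)_+;R\big)=0.$$
The space $\tilde E\mathcal F_K\wedge E(G/K)_+$ has fixed set $S^0$ at K, up to homotopy, and contractible fixed sets elsewhere. Filter Y by the spectra $Y\wedge E\mathcal F_+$, adding one subgroup at a time to the family 𝓕. The quotients are the spectra just considered, and the lemma follows. ∎

## 3. Rank one

Let $X=B_G\Gamma_1$. Let E be the tautological bundle, regarded as a complex bundle for U(1) and Sp(1), and complexified for O(2). Put
$$\xi_N=E\otimes(1+\chi^{-1}+\dots+\chi^{-(N-1)}).$$
Choose a 𝕋-fixed point $b_N$ at which E is $\chi^N$ (for U(1)) or $\chi^N+\chi^{-N}$ (otherwise).

In the first case the fibre of $\xi_N$ at $b_N$ is $V_N$. In the second it is $\sum_{0\le i<N}(\chi^{N-i}+\chi^{-N-i})$. We identify this with $V_N$ by conjugating the N summands $\chi^{-N-i}$.

Fix K of order h. By (3), $X^K=\coprod_{r\in I}X_r$. The ring $\bar H^*(X_r)$ is ℤ[z] with |z| = 2, except in the non-unitary cases with 2r = 0, where it is $\mathbb Z[z^2]$.

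Let $d_r(N)$ be the complex rank of $\xi_N^K$ over $X_r$. This bundle is a sum of copies of the universal line bundle and its conjugate, or of copies of E. So its Euler class is $\pm z^{d_r(N)}$ modulo torsion.

We claim that, for all r,
$$d_r(N)\ge d_{[N]}(N)=\dim_{\mathbb C}V_N^K.\tag{5}$$

* For U(1), $d_r(N)$ counts the i with 0 ≤ i < N and i ≡ r mod h. Its minimum ⌊N/h⌋ is attained at r = [N].
* Otherwise, $d_r(N)$ counts the terms congruent to r in the list −(N−1), …, −1, 0, 0, 1, …, N−1. If h divides N, replace one 0 by N. This gives 2N consecutive integers, so all the counts are equal. If h does not divide N, every count is at least ⌊(2N−1)/h⌋, with equality at r = [N].

Now consider $Y=\Sigma^{-V_N}(\mathrm{Th}(\xi_N)/S^{V_N})$, where $S^{V_N}$ is the compactified fibre at $b_N$. By (5), each $\Phi^KY$ is connective. By the Thom isomorphism, its $H_0$ is free on the components other than $X_{[N]}$ where equality holds in (5). Its $H_1$ is finite, because the ranks are even and each $H_1(X_r)$ is 0 or ℤ/2. The action of G on homology is trivial because it extends to 𝕋.

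By Lemma 7, there is therefore a class $\zeta_N\in\tilde H_G^{V_N}(\mathrm{Th}(\xi_N);R)$ restricting to 1 on that fibre. Let
$$P_N\in H_G^{V_N}(X;R)$$
be its pullback along the zero section.

**Proposition 8.** The classes $P_N$ satisfy the hypothesis of Lemma 6(b).

*Proof.* The difference $d_r(N+1)-d_r(N)$ is zero unless [N] = r. In that case it is 1 if $\bar H^*(X_r)=\mathbb Z[z]$, and 2 if $\bar H^*(X_r)=\mathbb Z[z^2]$. Let $e_N$ be the class equal to $z^{d_{[N]}(N)}$ on $X_{[N]}$ and to zero on the other components. It follows that the $e_N$, N ≥ 0, form a basis of $\bar H^*(X^K)$.

Consider $\varphi_K(\zeta_N)$ over $X_r$. It vanishes for degree reasons if (5) is strict. Otherwise it is a multiple of the Thom class, and for r = [N] the multiple is ±1.

For r ≠ [N], the class $z^{d_r(N)}$ on $X_r$ equals $e_{N'}$, where N′ is the least integer greater than N with [N′] = r. Therefore
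$$\varphi_K(P_N)=\pm e_N+\sum_{N'>N}c_{N'}e_{N'}$$
for some $c_{N'}\in k_K$. In each degree this is a finite triangular matrix with units on the diagonal. ∎

## 4. Proofs of Theorems 1 and 2

Write $X_1=B_G\Gamma_1$ and $X=B_G\Gamma$. Let $\sigma:X_1^m\to X$ classify Whitney sum, with a trivial line added when Γ = O(2m+1).

**Theorem 1.** Proposition 8 and Lemma 6(b) give classes $\beta_N\in H^G_{V_N}(X_1;R)$ dual to the $P_N$. Put
$$\beta_\lambda=\sigma_*(\beta_{\lambda_1}\times\dots\times\beta_{\lambda_m}).$$
By (3) and the description of cohomology by symmetric polynomials, σ induces an isomorphism
$$\operatorname{Sym}^m\bar H_*(X_1^K;k_K)\cong\bar H_*(X^K;k_K).$$
Here $\operatorname{Sym}^m$ denotes the coinvariants of the m-th tensor power. The classes $\varphi_K(\beta_\lambda)$ are the monomials in the basis $\varphi_K(\beta_N)$, so they form a basis. Lemma 6(a) proves Theorem 1.

**Theorem 2(a).** Take the m-th smash power of the splitting of $HR\wedge(X_1)_+$. Every term involving T has 2-primary torsion cohomology. So the external product identifies $\bar H_G^\star(X_1^m)$ with $\mathcal P^{\otimes m}$.

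The group $\Sigma_m$ permutes the basis $P_{N_1}\otimes\dots\otimes P_{N_m}$ without introducing units. This holds because the $V_N$ are complex, and any two complex-linear equivariant isomorphisms between given representations are homotopic.

Let $P_\lambda$ be the basis of $\bar H_G^\star(X)$ dual to the $\beta_\lambda$. The map σ is symmetric up to G-homotopy. So $\sigma^*P_\lambda$ pairs with $\beta_{N_1}\times\dots\times\beta_{N_m}$ to give 1 if $(N_i)$ is a rearrangement of λ, and 0 otherwise. Thus $\sigma^*$ carries a basis to the basis of orbit sums of $(\mathcal P^{\otimes m})^{\Sigma_m}$.

**Theorem 2(b).** Let $Z=B_GU(1)$, with conjugation τ. Its cohomology is free over 𝕄, so it has no 2-torsion. Restriction therefore defines a map
$$\mathcal P\to H_G^\star(Z;R)^\tau.$$
On $Z^K$, conjugation sends the component r to −r and z to −z. Hence $\bar H^*(X_1^K)=H^*(Z^K)^\tau$.

By (4), our map is an isomorphism after inverting |G|. After inverting 2, the idempotent (1+τ)/2 splits off a summand of $HR[\frac12]\wedge Z_+$. By (W), this summand maps to $HR[\frac12]\wedge(X_1)_+$ by an equivalence. So our map is also an isomorphism after inverting 2. Since |G| is odd, it is an isomorphism.

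Both 𝒫 and $H_G^\star(Z;R)$ are free over 𝕄. Taking invariants one tensor factor at a time therefore gives $H_G^\star(Z^m;R)^{\{\pm1\}^m}=\mathcal P^{\otimes m}$. Now apply (a).

**Theorem 2(c).** The formula for $\mathcal T^\alpha$ is the torsion part of (4). Let $\Pi_K\subset H^*(X^K;\mathbb Z)$ consist of the classes that, on each component of (3), are polynomials in the Pontryagin and Chern classes. This subring is a complement to the torsion. Hence
$$\{c:\ \varphi_K(c)\in\Pi_K\text{ for all }K\in\mathcal S\}$$
is an 𝕄-subalgebra complementary to 𝒯. ∎

## 5. Proof of Theorem 3

Identify 𝒫 with $H_G^\star(Z;A)^\tau$, where $Z=B_{C_p}U(1)$. In this section $P_N$ denotes the classes of §3 for U(1). Index the components $Z_r$ of $Z^G$ by −s ≤ r ≤ s, and write $\varphi=\varphi_G$.

All degrees below are virtual complex representations. Passage to Borel cohomology gives a ring map
$$b:H_G^\alpha(Z;A)\to H^{|\alpha|}(Z_{hG}),\qquad H^*(Z_{hG})=\mathbb Z[t,x]/(pt),$$
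where $x=c_1(E)$ and $t=b(a)$. The Borel image of $\zeta_N$ is the Thom class, so $b(P_N)=\prod_{i=0}^{N-1}(x-it)$.

We use the following parts of the Stong–Lewis computation of 𝕄 in these degrees ([L]; see [Sh, §2.5.5]).

1. The group $\mathbb M^\alpha$ is torsion-free unless $|\alpha|>0>|\alpha^G|$. In that case it is ℤ/p, generated by a power of a times a class of underlying degree 1. Also $\mathbb M^\chi=\mathbb Za$.
2. If $|\alpha^G|=0$, there is a class in $\mathbb M^\alpha$ with b = 0 and φ = p. These are Lewis's classes κ, multiplied or divided by powers of a.

Fact 1 and (4) show that (b,φ) is injective on $\mathbb M^\alpha$. Now expand in the basis $P_N$. The $b(P_N)$ form a basis over $H^*(BG)$, and the $\varphi(P_N)$ form a basis over ℤ. We obtain:

(i) The map (b,φ) is injective on $H_G^\alpha(Z;A)$.

(ii) For every $f\in H^{|\alpha^G|}(Z^G)$, some class of degree α has b = 0 and φ = pf.

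**The generators.** At a point of $Z_r$, the class $P_1$ restricts to $n_ra$ for an integer $n_r$. Applying b gives $n_rt=rt$. So $\varphi(P_1)\equiv r$ mod p on $Z_r$.

The fibre of $\xi_p$ at every fixed point is isomorphic to ρ. There $\zeta_p$ restricts to an element of A(G) of cardinality 1, whose G-mark is therefore 1 mod p. So $\varphi(P_p)\equiv z$ mod p on every $Z_r$.

Correcting $P_1$ and $P_p$ by (ii), we obtain classes D and C, of degrees χ and ρ, with
$$b(D)=x,\qquad \varphi(D)|_{Z_r}=r,\qquad b(C)=\prod_{r=-s}^s(x-rt),\qquad\varphi(C)|_{Z_r}=z.$$
Since b(u) = 1 and φ(u) = 0, statement (i) gives
$$\tau D=-D,\qquad\tau C=-C,\qquad\prod_{r=-s}^s(D-ra)=uC.$$
Put $y=D^2$, $w=DC$ and $v=C^2$. These classes are invariant. The last identity reads Dg = uC, and (1) follows. We also have
$$\varphi_e(y,w,v)=(x^2,x^{p+1},x^{2p}),\qquad\varphi(y,w,v)|_{Z_r}=(r^2,rz,z^2).$$

**The integral basis.** The classes $\mu_j$ and $\nu_j$ have fixed-point degree 1. Their underlying degrees are j(2j−1)! and (2j−1)!, which are prime to p. Divisibility by such integers can be checked in 𝒫[1/p], hence by (4) on the images under $\varphi_e$ and φ.

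Dividing the images of the right sides of (2) by these integers gives:

| class | $\varphi_e$ | φ on $Z_r$, 0 ≤ r ≤ s |
|---|---|---|
| $y_j$ | $x^{2j}$ | $\binom{r+j}{2j}+\binom{r+j-1}{2j}$ |
| $w_j$ | $x^{p+2j-1}$ | $\binom{r+j-1}{2j-1}\,z$ |

These are integral, so $y_j$ and $w_j$ exist. All torsion in 𝒫 is p-primary. So they are unique, and 𝒫 embeds in $\mathcal P[1/(p-2)!]$.

Under $\varphi_e$, the classes $v^k,y_jv^k,w_jv^k$ give each even power of x exactly once. The coefficients in the last column vanish for r < j and equal 1 for r = j. So under φ these classes give a basis of
$$\bar H^*\big((B_GO(2))^G\big)=\mathbb Z[z^2]\times\prod_{r=1}^s\mathbb Z[z].$$
By Lemma 6(b), they form an 𝕄-basis of 𝒫.

**The presentation.** After inverting (p−2)!, the classes $\mu_j$ and $\nu_j$ become units by (W). A triangular change of basis then shows that the monomials
$$y^iv^k\quad(0\le i\le s),\qquad wy^iv^k\quad(0\le i<s)$$
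form a basis.

They also span the abstract algebra defined by (1). To see this, give y, w, v the weights 2, 3, 3. The relations rewrite $w^2$, $y^{s+1}$ and $wy^s$ in terms of monomials of smaller weight. Hence the abstract algebra maps isomorphically onto $\mathcal P[1/(p-2)!]$. ∎

## 6. Proof of Theorem 4

The 𝕋-spectrum $H\underline{\mathbb Z}$ is the connective cover of $F(E\mathbb T_+,H\mathbb Z)$. So for a connective 𝕋-spectrum Y, the Borel map is an isomorphism
$$b:H_{\mathbb T}^0(Y;\underline{\mathbb Z})\cong H^0(Y_{h\mathbb T};\mathbb Z).\tag{6}$$
The same holds for G. We omit the coefficients in this section.

**Lemma 9.** For every virtual complex representation α, the map $b:H_{\mathbb T}^\alpha(\mathrm{pt})\to H^{|\alpha|}(B\mathbb T)$ is injective.

*Proof.* It suffices to prove this after localizing at each prime ℓ. By transfer, restriction from a finite cyclic group to its Sylow ℓ-subgroup is then injective.

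Write α = W − U + 2k, where W and U are sums of nontrivial characters. Order each sum by decreasing ℓ-adic valuation of the exponents, and let $W_i$ and $U_i$ be the partial sums. The Sylow ℓ-subgroup of the kernel of the i-th character acts trivially on the preceding characters.

For a cyclic ℓ-group $C\subset\mathbb T$, the groups $\tilde H^C_*(S^W)$ vanish in odd degrees. Indeed, the standard cell structure gives a chain complex with one copy of ℤ in each degree from $|W^C|$ to |W|. Its differentials from odd to even degree are nonzero.

Filter $S(U)$ by the spheres $S(U_i)$. The quotients are $(\mathbb T/K_i)_+\wedge S^{U_{i-1}}$, where $K_i$ is the kernel of the i-th character. In degree W+2k−1, the cohomology of this quotient embeds in $H_C^{W+\mathrm{odd}}(\mathrm{pt})=0$, where C is the Sylow ℓ-subgroup of $K_i$. Thus $H_{\mathbb T}^{W+2k-1}(S(U))=0$.

It follows that multiplication by the Euler class of U embeds $H_{\mathbb T}^\alpha(\mathrm{pt})$ in $H_{\mathbb T}^{W+2k}(\mathrm{pt})$. We may therefore assume U = 0.

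Now let $K_i$ be the kernel of the i-th character of W. The Wirthmüller isomorphism [M] gives
$$\tilde H_j^{\mathbb T}(S^{W_i}/S^{W_{i-1}})\cong\tilde H_{j-2}^{K_i}(S^{W_{i-1}}).$$
By restriction to the Sylow subgroup, this group vanishes for j ≠ 2i and embeds in $\mathbb Z_{(\ell)}$ for j = 2i. So $H_{\mathbb T}^{W-2i}(\mathrm{pt})$ embeds in $\mathbb Z_{(\ell)}$ for $0\le i\le\dim_{\mathbb C}W$, and vanishes for other i.

In that range, (6) gives a class of degree $W_i-2i$ with Borel image 1. Its product with the Euler class of $W-W_i$ has nonzero Borel image. A nonzero homomorphism between torsion-free groups of rank one is injective. ∎

Let $Q_M=\mathbb HP(\bigoplus_{i=0}^M\chi^i\otimes\mathbb H)$ and $Q=\bigcup_MQ_M$. As a G-space, Q is $B_GSp(1)$. Also $Q_N/Q_{N-1}\cong S^{V_N}$.

Inequality (5) holds for all finite subgroups of 𝕋, and $V_N^{\mathbb T}=0$. So over Q, the 𝕋-spectrum $\Sigma^{-V_N}\mathrm{Th}(\xi_N)$ is connective. By (6), the class $\zeta_N$, and hence $P_N$, exists 𝕋-equivariantly.

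Write $c_2(E)=-x^2$. Our identification of the fibre with $V_N$ conjugates N coordinates, so
$$b(P_N)=(-1)^N\prod_{i=0}^{N-1}(x-it)(-x-it)=f_N.$$

Projection to the first N coordinates gives a section of $\xi_N$ with no zero on $Q_{N-1}$. So $P_N|_{Q_N}$ comes from a class in $\tilde H_{\mathbb T}^{V_N}(S^{V_N})=\mathbb Z$. This class is a generator, as one sees nonequivariantly. By induction, $P_0,\dots,P_M$ is a basis for the 𝕋-cohomology of $Q_M$ over that of a point.

For M ≥ i+j, write $P_iP_j=\sum_kc_{ij}^kP_k$ on $Q_M$. The classes $f_0,\dots,f_M$ are a ℤ[t]-basis of its Borel cohomology. So $b(c_{ij}^k)$ is $\gamma_{ij}^kt^{2(i+j-k)}$ for k ≤ i+j, and zero otherwise. By Lemma 9, this determines $c_{ij}^k$ independently of M. Restricting to G and letting M → ∞ proves the theorem for Sp(1).

For both Sp(1) and O(2), the bundle E pulls back to $L\oplus\bar L$ on $B_GU(1)$, where L is the universal line bundle. The two pullbacks of $\zeta_N$ agree by (6) for G. Hence so do the two pullbacks of $P_N$. For O(2), restriction is injective on 𝒫 by Theorem 2(b), so the same formula holds. ∎

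## 7. Proof of Theorem 5

Sufficiency follows from Theorem 1. Conversely, suppose that such a wedge decomposition exists. The group $H_4(BO(n);\mathbb Z[\frac12])$ has rank one. So exactly one summand has underlying dimension 4, and it is not induced from a proper subgroup. Write it as $\Sigma^\alpha HR[\frac12]$, with α ∈ RO(G).

**Step 1: $|\alpha^C|=0$ for every nontrivial cyclic p-subgroup C.**

Restrict to C and change coefficients to $\underline{\mathbb Z}_{(p)}$. Let χ be a faithful character of C. By Theorem 1, the modules $\Sigma^\alpha H\underline{\mathbb Z}_{(p)}$ and $\Sigma^{2\chi}H\underline{\mathbb Z}_{(p)}$ are both retracts of $H\underline{\mathbb Z}_{(p)}\wedge B_CO(n)_+$, and each carries its underlying $H_4$.

The resulting maps between them are underlying equivalences. So both composites are units in $H_C^0(\mathrm{pt};\underline{\mathbb Z}_{(p)})=\mathbb Z_{(p)}$, and the two modules are equivalent. Applying $\varphi_C$, with $k_C=\mathbb F_p$, gives $|\alpha^C|=0$.

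**Step 2: G is cyclic.**

For a subgroup $B\cong C_p\times C_p$, checking on irreducible representations gives
$$|\alpha|+p\,|\alpha^B|=\sum_{C<B,\ |C|=p}|\alpha^C|.$$
By Step 1 this would force p to divide 4. So G has no such subgroup. Since |G| is odd, every Sylow subgroup P is cyclic.

The group $N_G(P)/C_G(P)$ has odd order, so it does not contain inversion. It therefore acts freely on the faithful real irreducible representations of P. Their multiplicities in $\alpha|_P$ are constant on orbits, and they sum to $(|\alpha|-|\alpha^{C_p}|)/2=2$. Hence $N_G(P)=C_G(P)$.

By Burnside's transfer theorem, G has a normal p-complement for every p. So G is nilpotent with cyclic Sylow subgroups, and is therefore cyclic.

**Step 3: if R = A, then |G| is square-free.**

Suppose not. Restrict to a subgroup, so that $G=C_{p^2}$, and localize at p.

By Step 1, α and 2χ have the same fixed-point dimensions. So α − 2χ is a sum of differences of characters with equal kernels. Power maps of degree prime to p then give a p-local equivalence $S^\alpha\simeq S^{2\chi}$. Pulling back along O(2) → O(n), we obtain a class in $H_G^{2\chi}(B_GO(2);A_{(p)})$ whose underlying class is a unit times $p_1$.

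The map $B_GO(2)\to B_GSO(3)$ is a p-local homology equivalence on every fixed set. On the component of the trivial homomorphism it is BO(2) → BSO(3). The other components correspond bijectively and have centralizer SO(2) on both sides. So we obtain a class
$$c\in H_G^{2\chi}(B_GSO(3);A_{(p)})$$
whose underlying class is a unit times $p_1$. Subtracting a class pulled back from a point, we may assume that c vanishes at the fixed point classifying the trivial representation.

Consider the adjoint SO(3)-bundle of the tautological bundle over the 𝕋-space $Q_1\cong S^{2\chi}$. It has $p_1=\pm4$, and its fibre at the base point $Q_0$ is the trivial representation. For N = 1 and N = 1+p, pull the action back along $\chi^N:G\to\mathbb T$. Evaluating c on the resulting bundles gives classes
$$c_N\in\tilde H_G^{2\chi}(S^{2\chi^N};A_{(p)}).$$
The two actions agree on $C_p$. So the two classes have the same underlying degree δ, which is a unit, and the same $C_p$-fixed degree δ′.

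Precompose $c_N$ with the map $S^{2\chi}\to S^{2\chi^N}$ given by $(z_1,z_2)\mapsto(z_1^N,z_2^N)$. The result is an element of $A(G)_{(p)}$ with marks $N^2\delta$ at e and δ′ at $C_p$.

In a finite $C_{p^2}$-set, every point not fixed by $C_p$ lies in a free orbit. Hence $N^2\delta\equiv\delta'$ mod $p^2$ for both values of N. This gives $(1+p)^2\equiv1$ mod $p^2$, which is false for odd p. ∎
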